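# A short proof that fast–slow systems with a critical strip converge to the generalized play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Münch proved that a planar fast–slow system whose fast field vanishes on an attracting strip converges to an ODE coupled to a generalized play operator. We give a short, self-contained proof of both versions of their theorem, under weaker hypotheses. The fast–slow solutions satisfy the variational inequality of the play exactly and violate only its constraint. As a result, one comparison estimate gives existence, uniqueness and convergence together. It also gives sharp convergence rates.

## 1. The theorem

Fix $T>0$ and functions $F_-\le F_+$, and write $I(y)=[F_-(y),F_+(y)]$. The fast–slow system is

$$
\varepsilon\dot x=f(x,y),\qquad \dot y=g(x,y,t),\qquad (x,y)(0)=(x_0,y_0), \tag{1}
$$

where

$$
f>0\ \text{ if } x<F_-(y),\qquad f=0\ \text{ if } x\in I(y),\qquad f<0\ \text{ if } x>F_+(y). \tag{2}
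$$

Let $\bar x_0=\min\{\max\{x_0,F_-(y_0)\},F_+(y_0)\}$ be the point of $I(y_0)$ nearest to $x_0$. The limit problem is to find an absolutely continuous pair $(x,y)$ on $[0,T]$ with

$$
\dot y=g(x,y,t)\ \text{ a.e.},\qquad (x,y)(0)=(\bar x_0,y_0), \tag{3a}
$$

$$
\dot x\,(x-\xi)\le 0\quad\text{for all }\xi\in I(y),\ \text{ a.e.}, \tag{3b}
$$

$$
x(t)\in I(y(t))\quad\text{for all }t. \tag{3c}
$$

Conditions (3b) and (3c) say that $x$ is the output of the generalized play operator with input $y$.

### Previous results

The observation that (1) should converge to (3) is attributed to Netushil; see [KM]. Kuehn and Münch proved it for scalar $y$ under the following assumptions: $f$ and $g$ are Lipschitz, $F_-<F_+$ are Lipschitz and increasing, and $|g|\le M(1+|y|)$ on $[0,T]$, uniformly in $x$. They give two theorems.

* **[KM, Theorem 3.1].** Problem (3) has a unique solution $(\bar x,\bar y)$, with $\bar x\in W^{1,\infty}$ and $\bar y\in C^1$. The solutions of (1) satisfy $x_\varepsilon\to\bar x$ in $L^q$ and $y_\varepsilon\to\bar y$ in $W^{1,q}$ for $1<q<\infty$.
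* **[KM, Theorem 4.1].** If $f,g\in C^2$, the convergence is uniform outside an initial layer, in the sense of parts (b) and (c) below.

Fellner and Münch [FM] adapted the first proof to a reaction–diffusion model. For the particular field $f=\operatorname{proj}_{I(y)}x-x$, the fast equation is the Moreau–Yosida regularization of a sweeping process [M, NV]. That theory uses the special form of $f$, whereas (2) prescribes only its sign. I know of no proof in the generality of (2) other than those of [KM].

### What is new

We give one elementary proof of both theorems. It uses no result from hysteresis theory, no weak convergence, no subsequences and no linearization. We allow $y\in\mathbb R^n$ and assume only:

* **(H1)** $F_-\le F_+$ are Lipschitz.
* **(H2)** $f$ is continuous and satisfies (2).
* **(H3)** $g$ is continuous, is Lipschitz in $(x,y)$ on bounded sets uniformly in $t\in[0,T]$, and satisfies $|g|\le M(1+|x|+|y|)$.

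The hypotheses of either theorem of [KM] imply these. The curves $F_\pm$ may now touch and need not be monotone, and uniform convergence needs no differentiability. The example $g=a\sin(2\pi t)+bx+cy$ of [KM, Section 5] is covered without the cut-off used there.

**Theorem.** *Assume (H1)–(H3). For each $\varepsilon>0$, system (1) has a solution on $[0,T]$. Let $(x_\varepsilon,y_\varepsilon)$ be any such solution.*

**(a)** *Problem (3) has exactly one solution $(\bar x,\bar y)$. It satisfies $\bar x\in W^{1,\infty}(0,T)$ and $\bar y\in C^1[0,T]$.*

**(b)** *Put*
$$E_\varepsilon(\tau)=\max_{[\tau,T]}|x_\varepsilon-\bar x|+\max_{[0,T]}|y_\varepsilon-\bar y|.$$
*For every $\eta>0$ there is $c\ge0$ such that $E_\varepsilon(c\varepsilon)<\eta$ for all sufficiently small $\varepsilon$. If $x_0\in I(y_0)$, one can take $c=0$.*

**(c)** *As $\varepsilon\to0$, $(x_\varepsilon,y_\varepsilon)\to(\bar x,\bar y)$ in $L^q(0,T)\times W^{1,q}(0,T)$ for $1\le q<\infty$, and in $C[t_0,T]\times C^1[t_0,T]$ for $0<t_0<T$. If $x_0\in I(y_0)$, then $t_0=0$ is allowed.*

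Section 2 is the complete proof. Section 3 adds sharp rates, which are not in [KM].

## 2. Proof

We use one fact from calculus. If $u$ and $v$ are absolutely continuous, then so is $w=\max\{u,v\}$, and $\dot w=\dot u$ a.e. on $\{w=u\}$, because $w-u$ has a minimum at each point of that set. All statements about derivatives below hold almost everywhere.

The variational inequality (3b) is equivalent to the sign rule

$$
x>F_-(y)\ \Rightarrow\ \dot x\le0,\qquad\qquad x<F_+(y)\ \Rightarrow\ \dot x\ge0. \tag{S}
$$

By (2), solutions of (1) obey (S) too. Call an absolutely continuous pair $(x,y)$ a **path** if it satisfies (S) and $\dot y=g(x,y,t)$, with $y(0)=y_0$ and $x(0)\in\{x_0,\bar x_0\}$. Solutions of (1) and solutions of (3) are both paths. The **defect** of a path is

$$d(t)=\operatorname{dist}\big(x(t),I(y(t))\big).$$

It vanishes for solutions of (3). For solutions of (1), its initial value is $d_0=|x_0-\bar x_0|$.

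Fix a Lipschitz constant $L>0$ for $F_\pm$, large enough that also $|F_\pm(y)|\le L(1+|y|)$.

### Step 1. Bounds valid for every path

Let $W=\max\{|x|,\,L(1+|y|)\}$. Where $|x|>L(1+|y|)$, rule (S) gives $\dot W\le0$. Elsewhere $\dot W\le L|g|\le M(1+L)W$. Hence $W\le W(0)e^{M(1+L)T}$, so all paths stay in one compact set $B$, independent of $\varepsilon$. The same bound shows that the local solutions of (1), which exist by Peano's theorem, extend to $[0,T]$.

Choose $K,\Lambda>0$ such that, on $B\times[0,T]$,

$$L|g|\le K,\qquad |g(x,y,t)-g(\tilde x,\tilde y,t)|\le\Lambda\big(|x-\tilde x|+|y-\tilde y|\big).$$

Along every path, the functions $Ly$ and $F_\pm(y)$ are $K$-Lipschitz in time.

Fix $s\le t$ and put $h=F_-(y(s))+K(t-s)$. On $[s,t]$ we have $F_-(y)\le h$, so $\max\{x,h\}$ is nonincreasing there by (S). This and the mirror argument give

$$
\min\{x(s),\,F_+(y(s))-K(t-s)\}\ \le\ x(t)\ \le\ \max\{x(s),\,F_-(y(s))+K(t-s)\}. \tag{4}
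$$

In particular, $x(t)\le\max\{x(0),F_-(y_0)\}+Kt$. By the definition of $d$, also $x(t)\le F_+(y_0)+Kt+d(t)$. The smaller of $\max\{x(0),F_-(y_0)\}$ and $F_+(y_0)$ is $\bar x_0$. With the mirror argument, we get

$$
|x(t)-\bar x_0|\le Kt+d(t). \tag{5}
$$

### Step 2. Paths with small defect are close to each other

**Claim.** *There is a constant $C>0$ with the following property. If $\delta\ge0$, $\tau\in[0,T]$, and two paths $(x,y)$ and $(\tilde x,\tilde y)$ have defect at most $\delta$ on $[\tau,T]$, then*

$$
\max_{[\tau,T]}|x-\tilde x|+\max_{[0,T]}|y-\tilde y|\le C(\delta+\tau). \tag{6}
$$

On $[\tau,T]$ consider

$$V=\max\big\{|x-\tilde x|,\ \delta+L|y-\tilde y|\big\}.$$

At times when $x-\tilde x>\delta+L|y-\tilde y|$, the bounds $\tilde x+\delta\ge F_-(\tilde y)$ and $x-\delta\le F_+(y)$ give

$$
x>F_-(\tilde y)+L|y-\tilde y|\ge F_-(y),\qquad 
\tilde x<F_+(y)-L|y-\tilde y|\le F_+(\tilde y).
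$$

By (S), $\dot x\le0\le\dot{\tilde x}$, so $\dot V\le0$. The same holds with the two paths exchanged. At all remaining times $V=\delta+L|y-\tilde y|$, and

$$\dot V\le L\Lambda\big(|x-\tilde x|+|y-\tilde y|\big)\le\Lambda(1+L)V.$$

Thus $V\le V(\tau)e^{\Lambda(1+L)T}$ on $[\tau,T]$. On $[0,\tau]$ we have $L|y-\tilde y|\le2K\tau$. Together with (5), this gives $V(\tau)\le2(\delta+K\tau)$, and (6) follows.

### Step 3. Solutions of (1) have small defect

Along a solution of (1), wherever $d>0$, the defect equals $x-F_+(y)$ or $F_-(y)-x$. In both cases (2) gives

$$
\dot d\le K-|f(x,y)|/\varepsilon. \tag{7}
$$

Fix $\delta>0$. By (H2), there is $m=m(\delta)>0$ such that $|f|\ge m$ on the compact set $\{(x,y)\in B:\operatorname{dist}(x,I(y))\ge\delta\}$. Let $\varepsilon\le m/(2K)$. Then $\dot d\le-m/(2\varepsilon)$ wherever $d>\delta$. In particular, $\max\{d,\delta\}$ is nonincreasing. So if $d(t)>\delta$, then $d>\delta$ on all of $[0,t]$, and $0<d(t)\le d_0-mt/(2\varepsilon)$. Therefore

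$$
d(t)\le\delta\quad\text{for all }t\ge c_\delta\,\varepsilon,\qquad\text{where } c_\delta=2d_0/m(\delta). \tag{8}
$$

### Step 4. Conclusion

**Uniqueness.** Apply (6) with $\delta=\tau=0$ to two solutions of (3).

**Existence and regularity.** Let $0<\delta<T$. By (8), estimate (6) applies with $\tau=\delta$ to any two solutions of (1) whose parameters $\varepsilon,\varepsilon'$ are small enough. Since $\delta$ is arbitrary, $y_\varepsilon$ is uniformly Cauchy as $\varepsilon\to0$, and $x_\varepsilon(t)$ is Cauchy for each $t>0$. Call the limits $\bar y$ and $\bar x(t)$, and set $\bar x(0)=\bar x_0$.

By (8), the limit satisfies (3c). By dominated convergence, $\bar y(t)=y_0+\int_0^t g(\bar x,\bar y,s)\,ds$, so (3a) holds.

Inequality (4) passes to the limit for $0<s\le t$. Since $\bar x(s)\in I(\bar y(s))$, it gives $|\bar x(t)-\bar x(s)|\le K(t-s)$. The limit of (5) gives the same for $s=0$. So $\bar x$ is Lipschitz, and hence $\bar y\in C^1[0,T]$.

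Finally, let $\bar x$ be differentiable at $s\in(0,T)$. If $\bar x(s)>F_-(\bar y(s))$, then (4) gives $\bar x(t)\le\bar x(s)$ for $t>s$ close to $s$, so $\dot{\bar x}(s)\le0$. The other half of (S) follows in the same way. Thus (3b) holds, and (a) is proved.

**Convergence.** Given $\eta>0$, take $\delta=\eta/(2C)$. By (6) and (8), for small $\varepsilon$,

$$E_\varepsilon(c_\delta\varepsilon)\le\eta/2+Cc_\delta\varepsilon<\eta.$$

If $x_0\in I(y_0)$, then $d_0=0$ and so $c_\delta=0$. This proves (b). Part (c) follows from (b), because all paths stay in $B$ and

$$|\dot y_\varepsilon-\dot{\bar y}|\le\Lambda\big(|x_\varepsilon-\bar x|+|y_\varepsilon-\bar y|\big).\qquad\blacksquare$$

## 3. Sharp rates

**Corollary.** *Suppose in addition that $|f(x,y)|\ge\kappa\operatorname{dist}(x,I(y))^r$ on $B$, for some $\kappa>0$ and $r\ge1$. Then, as $\varepsilon\to0$, there are times $\tau_\varepsilon\ge0$ with*

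$$
\tau_\varepsilon+E_\varepsilon(\tau_\varepsilon)=
\begin{cases}
O(\varepsilon^{1/r}) & \text{if } r>1 \text{ or } x_0\in I(y_0),\\
O(\varepsilon\log(1/\varepsilon)) & \text{if } r=1 \text{ and } x_0\notin I(y_0).
\end{cases}
$$

*If $x_0\in I(y_0)$, one can take $\tau_\varepsilon=0$. Neither order can be improved in general.*

*Proof.* Take $\delta=(2K\varepsilon/\kappa)^{1/r}$. Where $d>\delta$, inequality (7) gives $\dot d\le-\kappa d^r/(2\varepsilon)$. Arguing as in Step 3 and separating variables, we find that $d\le\delta$ from the time

$$\tau_\varepsilon=\frac{2\varepsilon}{\kappa}\int_\delta^{\max\{\delta,d_0\}}u^{-r}\,du$$

onwards. This time is $0$ if $d_0=0$. Otherwise it is $O(\varepsilon^{1/r})$ for $r>1$ and $O(\varepsilon\log(1/\varepsilon))$ for $r=1$. Now apply (6).

For sharpness, take $n=1$, $T=1$, $y_0=0$, $I(y)=[y-1,y]$ and $f=(y-1-x)_+^r-(x-y)_+^r$.

First let $g=-1$ and $x_0\ge0$. Then $\bar x(t)=-t$, and the error $u=x_\varepsilon-\bar x\ge0$ solves $\dot u=1-u^r/\varepsilon$. We have $\dot u\ge\frac12$ whenever $u\le(\varepsilon/2)^{1/r}$. Hence $u(1)\ge(\varepsilon/2)^{1/r}$ for small $\varepsilon$.

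Now let $r=1$, $g=1$ and $x_0=1$. Then $\bar x\equiv0$, while

$$x_\varepsilon(t)=t-\varepsilon+(1+\varepsilon)e^{-t/\varepsilon}$$

until the solution enters the strip at time $t_*=\varepsilon\log(1+1/\varepsilon)<1$. After that, $x_\varepsilon\equiv t_*$. So the error at time $1$ is exactly $\varepsilon\log(1+1/\varepsilon)$. $\blacksquare$

The logarithm is a memory effect. There is no contraction inside the strip, so an error made in the initial layer can persist.

## 4. Comparison with the earlier proofs, and credit

The first proof in [KM] projects $x_\varepsilon$ onto the strip and bounds the projection in $W^{1,\infty}$ by partitioning the time interval. It then uses integral estimates, weak compactness and a compact Sobolev embedding to extract a limit, which it identifies by a case analysis. For uniqueness and regularity it cites two theorems on the play operator from [V]. The second proof uses the compactness part of the first. It adds three more lemmas on an approximate solution patched together from local linearizations, with step size exponentially small in $1/\varepsilon$.

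Here, estimate (6) replaces the compactness argument, the cited continuity theorem and the patching construction. Inequality (4) handles the initial layer, the regularity of the limit and its identification. Beyond the calculus of absolutely continuous functions, the only tools are existence and continuation for ODEs, Gronwall's inequality and dominated convergence.

Two ingredients adapt classical ideas, although no result about them is used. Step 2 is a version of the sup-norm Lipschitz estimate for the play ([KP]; [V, Section III.2]) that allows a defect and includes the slow equation. Proving that estimate by differentiating a maximum is a device I recall from Krejčí [K]. Bounding the distance to the constraint by a differential inequality, and then showing that the approximations are Cauchy, follows Moreau's treatment of the sweeping process [M].
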